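\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\def\ep{\epsilon}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{Amplitude death and surviving oscillations in delay--coupled Hamiltonian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time--delayed velocity coupling removes energy from Hamiltonian systems, and in a pair of harmonic oscillators it causes amplitude death (AD) at all but isolated delays. We determine what happens in nonlinear systems, on any strongly connected network. When all velocities are coupled, every bounded motion dies if and only if no periodic orbit of a single unit has all the loop delays of the network as periods. For Duffing oscillators this leads to a dichotomy at every coupling strength. If the loop delays are incommensurate, all motion dies. Otherwise each solution tends to rest or to one of infinitely many periodic orbits. These orbits are all unstable, yet all but finitely many attract an open set of initial data, on which the excess energy decays as $1/t$ with an explicit prefactor. For the H\'enon-Heiles pair, where AD has been reported, we prove that away from the critical delays the initial states that die form a submanifold of codimension four.
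\end{abstract}
\maketitle

\section{Introduction}

Interacting oscillators can bring one another to rest. This effect, amplitude death (AD), is promoted by delays in the interaction \cite{reddy,rep}, especially when several delays act together \cite{multi}. It is usually studied for dissipative units, and through the linear stability of a fixed point \cite{rep,huddy}.

Conservative units pose a different problem. They have periodic orbits in continuous families, and any dissipation must come from the coupling. Saxena, Prasad and Ramaswamy \cite{spr} (see also \cite{review}) studied two such units coupled through delayed velocities. For harmonic oscillators of period $T$ they found AD except at the delays $\tau=nT/2$, and on numerical evidence they reported the same behavior for H\'enon-Heiles oscillators. The period of a nonlinear unit depends on its energy, however, so a linear analysis cannot decide whether oscillations of finite amplitude die.

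Here we answer this question for networks with arbitrary delays. We first obtain a necessary and sufficient condition for global AD, which contains the harmonic result of Ref.~\cite{spr}. Our main result concerns what happens when the condition fails. Anharmonic oscillators then have a discrete set of surviving orbits. Each is unstable, but under conditions that we specify it attracts an open set, at an algebraic rate which we compute exactly. For Duffing oscillators this holds at any coupling strength for infinitely many orbits. Finally we show that the H\'enon-Heiles pair of Ref.~\cite{spr} generically does not reach AD.

Several of our tools have been used before. The energy functional is that of Chopra and Spong for the synchronization of passive systems \cite{chopra}. Delay sums around loops are known to be the relevant parameters of a network \cite{loops}, and Gershgorin's theorem was used to obtain network--independent stability conditions in Ref.~\cite{earl}. The closest rigorous work on the surviving orbits is that of Fiedler {\it et al.} \cite{fiedler}. They proved that a single Duffing oscillator with delayed {\it position} feedback can have infinitely many exponentially stable orbits of sufficiently large amplitude, and we follow them in treating the delay factor in the Floquet problem as a free parameter. Delayed velocity feedback on a damped Duffing oscillator \cite{hu} and discrete families of orbits in other retarded oscillators \cite{lopez} have also been studied. In our setting no surviving anharmonic orbit is stable, and linearization alone does not settle whether it attracts.

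The criterion for AD is derived in Section II. Sections III and IV treat anharmonic oscillators and H\'enon-Heiles systems respectively, and Section V contains a summary and discussion.

\section{Delay coupled Hamiltonian networks}

Consider $N$ identical units with a smooth potential $U$,
\begin{equation}
\ddot q_j+\nabla U(q_j)=\ep\sum_k a_{jk}B\,[\dot q_k(t-\tau_{jk})-\dot q_j(t)] .
\label{eq:net}
\end{equation}
Here $\ep>0$, $a_{jk}\ge0$, $\tau_{jk}\ge 0$, and the orthogonal projection $B$ selects the coupled velocities. There is a link $k\to j$ when $a_{jk}>0$, and the network is assumed to be strongly connected. A {\it loop delay} is the sum of the delays along a directed cycle, and we assume that at least one is positive. The state $z$ is the continuous history of positions and velocities over the longest delay $\tau_{\max}$, with the supremum norm \cite{hale}. By the {\it pair} we mean the case of Ref.~\cite{spr}: $N=2$, $a_{12}=a_{21}=1$, $a_{11}=a_{22}=0$ and $\tau_{12}=\tau_{21}=\tau$.

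Let $d_j=\sum_k a_{jk}$ and $d=\max_jd_j$. The Laplacian $\mathcal L_{jk}=d_j\delta_{jk}-a_{jk}$ has a simple zero eigenvalue. Its left null vector can be chosen with $w_j>0$ and $\sum_jw_j=1$, and satisfies $\sum_jw_ja_{jk}=w_kd_k$. With $E_j=|\dot q_j|^2/2+U(q_j)$, define
\begin{equation}
V=\sum_jw_jE_j+\frac{\ep}{2}\sum_{j,k}w_ja_{jk}\int_{t-\tau_{jk}}^t|B\dot q_k|^2ds .
\label{eq:V}
\end{equation}
Differentiating, and using $\sum w_ja_{jk}|B\dot q_k|^2=\sum w_ja_{jk}|B\dot q_j|^2$, gives
\begin{equation}
\dot V=-\frac{\ep}{2}\sum_{j,k}w_ja_{jk}\,|B\dot q_k(t-\tau_{jk})-B\dot q_j(t)|^2 .
\label{eq:diss}
\end{equation}
In particular all solutions are bounded if $U\to\infty$ at infinity. By the invariance principle \cite{hale}, a bounded solution approaches a compact connected limit set, made up of solutions that exist for all time and have $\dot V=0$. On this set
\begin{equation}
B\dot q_j(t)=B\dot q_k(t-\tau_{jk})\quad\mbox{whenever } a_{jk}>0 ,
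\label{eq:match}
\end{equation}
so each $q_j$ solves the uncoupled equation.

Call a nonconstant solution of $\ddot p+\nabla U(p)=0$ {\it resonant} if every loop delay is a period of it.

{\bf Result 1.} {\it Let $B=1$. Every bounded solution of Eq.~(\ref{eq:net}) approaches the set of fixed points if and only if there is no resonant solution.}

To prove this, follow Eq.~(\ref{eq:match}) around a closed walk through $j$. The total delay of the walk is then a period of $\dot q_j$. Any given cycle can be inserted once more into a walk that visits it, so every loop delay is a difference of two periods, and hence a period. Since $q_j$ is bounded, it has the same periods as $\dot q_j$. In the absence of resonant solutions the limit set therefore consists of fixed points.

Conversely, let $p$ be resonant with minimal period $T$, and let $\theta_j$ be the total delay along a directed path from node 1 to node $j$. Two such paths can be closed by the same return path, and a closed walk decomposes into cycles. Thus $\theta_j$ is unique modulo $T$, and $\theta_j\equiv\theta_k+\tau_{jk}$ on every link. The coupling vanishes on
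\begin{equation}
q_j(t)=p(t-\theta_j),
\label{eq:orbit}
\end{equation}
which is thus a periodic solution of the network. This completes the proof.

For the harmonic pair the criterion reads $2\tau\ne nT$, as found in Ref.~\cite{spr}. More generally, a continuous function with two incommensurate periods is constant. {\it Two incommensurate loop delays therefore stop every bounded motion, for every potential and every $\ep>0$}, even if the units are chaotic. Three units in a chain, with two--way links of delays $1$ and $\sqrt2$, are an example.

A short loop has the same effect, by a standard period bound \cite{yorke}. Suppose that the eigenvalues of the Hessian $U''$ are less than $\omega^2$ along a nonconstant orbit of period $T$. The velocity has zero mean, so Wirtinger's inequality gives
\[
\int_0^T\!|\ddot p|^2=\int_0^T\!\dot p\cdot U''\dot p<\omega^2\!\int_0^T\!|\dot p|^2\le\Big(\frac{\omega T}{2\pi}\Big)^2\!\int_0^T\!|\ddot p|^2 ,
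\]
that is,
\begin{equation}
T>2\pi/\omega .
\label{eq:wirt}
\end{equation}

\section{Coupled anharmonic oscillators}

We now take one degree of freedom per unit, $B=1$, and commensurate loop delays with greatest common divisor $\tau_0$. For the pair, $\tau_0=2\tau$. Let $p(t;E)$ be a family of periodic solutions of the uncoupled equation, with energy $E$, minimal period $T(E)$ and $\dot p(0;E)=0$. Resonance means that
\begin{equation}
T(E)=\tau_0/n,\qquad n=1,2,\dots
\label{eq:res}
\end{equation}
Equation (\ref{eq:orbit}) then defines a periodic orbit $\Gamma$, on which $V$ has a constant value $V_\Gamma$. In the pair the two oscillators are in phase for even $n$ and half a period apart for odd $n$.

Writing $\av{\cdot}$ for the average over a period, we measure the anharmonicity by
\begin{equation}
\gamma=-T'(E)/T(E),\qquad \mu=\gamma\av{\dot p^2} .
\end{equation}
Thus $\mu>0$ for a hard spring, and $\mu<0$ for a soft one such as the pendulum. The network enters through
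\begin{equation}
\bar\tau=\sum_{j,k}w_ja_{jk}\tau_{jk},\qquad
\Theta=\sum_{j,k}w_ja_{jk}\tilde\tau_{jk}^2 ,
\end{equation}
where $\tilde\tau_{jk}=\tau_{jk}+b_j-b_k$ and the $b_j$ are chosen so that $\sum_ka_{jk}\tilde\tau_{jk}=\bar\tau$ for all $j$. This is possible because the vector with components $\bar\tau-\sum_ka_{jk}\tau_{jk}$ is orthogonal to $w$, and so lies in the range of $\mathcal L$. Since $\bar\tau>0$, also $\Theta>0$. For the pair $\bar\tau=\tau$, $\Theta=\tau^2$ and $d=1$. Finally, put
\begin{equation}
\rho=\ep\bar\tau/2,\qquad \Lambda=(1+\rho)^2-\mu\rho^2 .
\end{equation}

{\bf Result 2.} {\it A resonant orbit $\Gamma$ with $\gamma\neq0$ is unstable for every $\ep>0$. Suppose that one of the following holds.}

(a) {\it $0<\mu<1$ and $\ep d<\ep_0$, where $\ep_0>0$ depends only on the uncoupled orbit.}

(b) {\it $U=q^2/2+q^4/4$ and $\ep d\le14\sqrt{1+A^2}$, where $A$ is the amplitude of $p$.}

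(c) {\it $\mu<0$, $a_{jk}=a_{kj}$, and $\ep$ is sufficiently small.}

{\it Then there is a constant $C$ such that every state $z$ close enough to $\Gamma$ with
\begin{equation}
V(z)-V_\Gamma>C\,\mathrm{dist}(z,\Gamma)^2
\label{eq:basin}
\end{equation}
is attracted to $\Gamma$. These states form a nonempty open set, and for each of them}
\begin{equation}
\lim_{t\to\infty}t\,[V(t)-V_\Gamma]=\frac{2\Lambda^2}{\ep\,\Theta\,\gamma^2\av{\ddot p^2}} .
\label{eq:law}
\end{equation}

Conditions (a) and (b) do not involve the delays, and involve the network only through $d$. In the Duffing case (b) they lead to a global description.

{\bf Result 3.} {\it Let $U=q^2/2+q^4/4$ and $\ep>0$. If the loop delays are not all commensurate, every solution tends to zero. Otherwise there is one resonant orbit $\Gamma_n$ for each integer $n>\tau_0/2\pi$, and every solution tends to zero or to a single $\Gamma_n$. Each $\Gamma_n$ is unstable. All but finitely many of them attract an open set according to Eq.~(\ref{eq:law}), and all of them do so if $\ep d\le14$.}

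The first statement is a case of Result 1. Next, the Duffing period
\[
T=4\int_0^{\pi/2}\Big[1+A^2\big(1-\tfrac12\sin^2\phi\big)\Big]^{-1/2}d\phi
\]
falls from $2\pi$ to $0$ with $T'<0$. This gives the orbits $\Gamma_n$, whose amplitudes tend to infinity. Duffing solutions have zero mean, so Eq.~(\ref{eq:match}) integrates to $q_j(t)=q_k(t-\tau_{jk})$. A limit set is therefore contained in the union of the origin and finitely many $\Gamma_n$. Being connected, it is one of them. The remaining statements follow from Result 2, which we prove in the rest of this section.

\subsection{Floquet multipliers}

Let $Q(t)=U''(p(t))$. The variational equation along $\Gamma$ is
\begin{equation}
\ddot\xi_j+Q(t-\theta_j)\xi_j=\ep\sum_ka_{jk}[\dot\xi_k(t-\tau_{jk})-\dot\xi_j] .
\label{eq:var}
\end{equation}
Its time--$T$ map $M$ has a compact power, so the nonzero spectrum of $M$ consists of isolated multipliers of finite multiplicity \cite{hale}. We show that under (a), (b) or (c):

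(F) {\it The only multiplier of modulus at least one is $1$, and its eigenspace is spanned by the tangent $\dot z$ to $\Gamma$.}

We begin with the scalar equation
\begin{equation}
\ddot\eta+2\kappa\dot\eta+Q(t)\eta=0,\qquad\kappa\in\mathbb C ,
\label{eq:master}
\end{equation}
which also arises in the stability theory of Klein-Gordon wavetrains \cite{jones}. The substitution $\eta=e^{-\kappa t}y$ turns it into Hill's equation $\ddot y+(Q+\lambda)y=0$ with $\lambda=-\kappa^2$. If $\Delta(\lambda)$ is the trace of Hill's monodromy matrix, the multipliers $e^{\sigma T}$ of Eq.~(\ref{eq:master}) satisfy $2\cosh[(\sigma+\kappa)T]=\Delta(-\kappa^2)$.

At $\lambda=0$ there are the solutions $\dot p$ and $\psi=\partial_Ep$. Differentiating $p(t+T(E);E)=p(t;E)$ gives
\begin{equation}
\psi(t+T)=\psi(t)+\gamma T\dot p(t).
\label{eq:psi}
\end{equation}
Both multipliers are thus equal to 1, and as $\gamma\ne0$ the only periodic solutions are multiples of $\dot p$. The standard basis at $t=0$ is $y_1=-\ddot p(0)\psi$, $y_2=\dot p/\ddot p(0)$. In it the monodromy matrix is triangular with unit diagonal, and its remaining entry is $\dot y_1(T)=-\gamma T\ddot p(0)^2$. Variation of constants then gives $\Delta'(0)=\dot y_1(T)\int_0^Ty_2^2\,dt=-\mu T^2$. For small $\kappa$ we conclude that, modulo $2\pi i/T$,
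\begin{equation}
\sigma=-\kappa\pm\sqrt\mu\,\kappa\,[1+O(\kappa^2)] .
\label{eq:small}
\end{equation}

Now take an eigenvector of $M$ with multiplier $e^{\sigma T}$, where $\Re\sigma\ge0$ and $|\Im\sigma|\le\pi/T$. It has the form $\xi_j=e^{\sigma t}\phi_j(t-\theta_j)$ with $T$--periodic $\phi_j$. The vector $\eta$ with components $e^{\sigma t}\phi_j(t)$ obeys
\begin{gather}
\ddot\eta+2K(\sigma)\dot\eta+Q\eta=0,\nonumber\\
K_{jk}(\sigma)=\frac{\ep}{2}\big(d_j\delta_{jk}-a_{jk}e^{-\sigma\tau_{jk}}\big).
\end{gather}
Bring $K(\sigma)$ to upper triangular form. The last nonzero component of $\eta$ then solves Eq.~(\ref{eq:master}), with multiplier $e^{\sigma T}$, for an eigenvalue $\kappa$ of $K(\sigma)$. By Gershgorin's theorem $|\kappa-\ep d/2|\le\ep d/2$, that is,
\begin{equation}
|\kappa|^2\le\ep d\;\Re\kappa .
\label{eq:disc}
\end{equation}

It is enough to show that such a $\kappa$ must vanish. In that event $\sigma=0$ and $K=\ep\mathcal L/2$. The same argument, applied to the part of $\eta$ belonging to the nonzero eigenvalues of $\mathcal L$, shows that this part is zero. All $\eta_j$ are then the same multiple of $\dot p$, which is (F).

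In case (a), Eq.~(\ref{eq:disc}) gives $|\kappa|^3\le(\ep d)^2\Re\kappa$. By Eq.~(\ref{eq:small}),
\[
\Re\sigma\le-\big[1-\sqrt\mu-O(\ep^2d^2)\big]\Re\kappa .
\]
For small $\ep d$ this is negative unless $\kappa=0$.

In case (c), Eq.~(\ref{eq:small}) gives $\sigma=O(\kappa)=O(\ep)$. Since $\mathcal L$ is symmetric, $2\kappa/\ep$ is within $O(\sigma)$ of an eigenvalue $l\ge0$ of $\mathcal L$. If $l>0$ then $\Re\sigma=-\ep l/2+O(\ep^2)<0$, because $\sqrt\mu$ is imaginary. If $l=0$ then $\kappa=O(\ep\kappa)$, so $\kappa=0$ for small $\ep$.

\subsection{The Duffing oscillator}

In case (b) the damping $\kappa$ need not be small. Here $p=A\,\mathrm{cn}(\Omega t|m)$, with $\Omega^2=1+A^2$ and $m=A^2/2\Omega^2\in(0,1/2)$. In this subsection we measure time in units of $1/\Omega$. Then
\[
Q=1-2m+6m\,\mathrm{cn}^2(t|m),
\]
and Eq.~(\ref{eq:disc}) implies $R\le14\kappa_r$, where $R=|\kappa|^2$ and $\kappa_r=\Re\kappa$. Let $\ell(\lambda)\ge0$ be the growth rate of Hill's equation. The largest growth rate of Eq.~(\ref{eq:master}) is
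\[
h(\kappa)=\ell(-\kappa^2)-\kappa_r ,
\]
and we must prove that $h<0$ when $0<R\le14\kappa_r$.

Hill's equation is now Lam\'e's equation of degree two. Its spectrum is $[\lambda_0,\lambda_1]\cup[0,\lambda_3]\cup[\lambda_4,\infty)$, with \cite{hill}
\begin{gather*}
\lambda_{0,4}=1-2m\mp2\sqrt{1-m+m^2},\\
\lambda_1=-3m,\qquad\lambda_3=3-3m .
\end{gather*}
Both $-\lambda_0$ and the gap width $g=\lambda_4-\lambda_3$ increase with $m$. Hence
\begin{equation}
-\lambda_0\le\sqrt3,\qquad\lambda_3\ge\tfrac32,\qquad g\le\sqrt3-\tfrac32 .
\label{eq:edges}
\end{equation}
The function $\ell$ is continuous and subharmonic, vanishes on the spectrum, and is harmonic off it. In the gap $(\lambda_3,\lambda_4)$ the finite--gap formula \cite{hill} reads
\[
|\ell'(\lambda)|=\frac{(\lambda-\lambda_-)\,|\lambda-\lambda_+|}
{2\sqrt{(\lambda-\lambda_0)(\lambda-\lambda_1)\lambda(\lambda-\lambda_3)(\lambda_4-\lambda)}},
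\]
where $\lambda_-\in[\lambda_1,0]$, and $\lambda_+$ is the point of the gap at which $\ell$ is largest. It follows that
\[
|\ell'(\lambda)|\le\frac{|\lambda-\lambda_+|}{2\sqrt{\lambda_3(\lambda-\lambda_3)(\lambda_4-\lambda)}} .
\]
Integrate from the nearer gap edge to $\lambda_+$. The integral only increases if $\lambda_+$ is moved to the midpoint of the gap, which gives $\ell\le g/(4\sqrt{\lambda_3})$. The interval $J=(\sqrt{\lambda_3},\sqrt{\lambda_4})$ has length at most $g/(2\sqrt{\lambda_3})$, so
\begin{equation}
I\equiv\int_J\ell(s^2)\,ds\le\frac{g^2}{8\lambda_3}<0.0045 .
\label{eq:I}
\end{equation}

In the half plane $\kappa_r>0$, $h$ is subharmonic, and it is harmonic off the real segment $[\sqrt{-\lambda_1},\sqrt{-\lambda_0}]$. Its boundary value at $\kappa=is$ is $\ell(s^2)$, which vanishes unless $|s|\in J$. At infinity $h\to0$, with $h\sim-\av Q/2\kappa$ along the real axis. The Riesz decomposition \cite{ransford} therefore gives $h=h_+-h_-$, where
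\begin{align}
h_+&=\frac{\kappa_r}{\pi}\int_J\ell(s^2)\Big[\frac1{|\kappa-is|^2}+\frac1{|\kappa+is|^2}\Big]ds,\nonumber\\
h_-&=\int\ln\Big|\frac{\kappa+r}{\kappa-r}\Big|\,d\mathcal N(r),
\label{eq:riesz}
\end{align}
and $\mathcal N$ is a positive measure on that segment. Comparing the terms of order $1/\kappa$ as $\kappa\to+\infty$ yields the sum rule
\[
2\int r\,d\mathcal N=\frac{\av Q}{2}+\frac{2I}{\pi}.
\]

Time averages of $\mathrm{sn}^2$ and $\mathrm{cn}^2$ are averages of $\sin^2\phi$ and $\cos^2\phi$ with the weight $(1-m\sin^2\phi)^{-1/2}$, which lies between $1$ and $\sqrt2$. Thus $\av{\mathrm{cn}^2}\ge1/(1+\sqrt2)>1/3$ and $\av Q>1$. The logarithm in Eq.~(\ref{eq:riesz}) equals $\mathrm{artanh}[2\kappa_rr/(R+r^2)]$, which is at least its argument. Since $r^2\le\sqrt3$, the sum rule gives
\begin{equation}
h_-\ge\frac{\kappa_r}{2(R+\sqrt3)} .
\label{eq:hminus}
\end{equation}

The square bracket in Eq.~(\ref{eq:riesz}) equals $2(R+s^2)/W$, with $W=(R-s^2)^2+4s^2\kappa_r^2$. From $R+s^2\le|s^2-R|+28\kappa_r$ and the Cauchy-Schwarz inequality, $(R+s^2)^2\le(1+196/s^2)W$. Using $s^2\ge3/2$ and Eq.~(\ref{eq:I}), we find
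\begin{equation}
h_+\le\frac{2I\kappa_r}{\pi}\,\frac{1+392/3}{R+3/2}<\frac{0.38\,\kappa_r}{R+3/2} .
\label{eq:hplus}
\end{equation}
As $0.38\sqrt3<0.75$, this is smaller than the bound in Eq.~(\ref{eq:hminus}). Hence $h<0$, and (F) holds in case (b).

For small real $\kappa$, Eq.~(\ref{eq:small}) and $h<0$ also give $\mu\le1$. Thus $\Lambda>0$ in all three cases.

\subsection{Approach to the resonant orbit}

The dissipation in Eq.~(\ref{eq:diss}) is quadratic in the deviation from $\Gamma$. The first variation $\delta V$ is therefore constant along every solution of Eq.~(\ref{eq:var}), and it vanishes on $\dot z$. We use this to find the multiplicity of the multiplier 1.

By Eq.~(\ref{eq:psi}), the function $\chi=\psi-\gamma t\dot p$ is $T$--periodic. It satisfies
\begin{equation}
\ddot\chi+Q\chi=-2\gamma\ddot p,\qquad
\dot p\dot\chi-\ddot p\chi=1-\gamma\dot p^2 ,
\label{eq:chi}
\end{equation}
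the second relation following from $\partial_E[\dot p^2/2+U(p)]=1$. Averaging it gives $2\av{\dot p\dot\chi}=1-\mu$. Let $p_j$ and $\chi_j$ denote these functions at time $t-\theta_j$, and put
\begin{equation}
\xi_j=\nu(t+b_j)\dot p_j+\chi_j,\qquad \nu=\frac{\gamma}{1+\rho}.
\label{eq:jordan}
\end{equation}
On each link
\begin{equation}
\dot\xi_k(t-\tau_{jk})-\dot\xi_j(t)=-\nu\tilde\tau_{jk}\ddot p_j .
\label{eq:mis}
\end{equation}
The two sides of Eq.~(\ref{eq:var}) are then $2(\nu-\gamma)\ddot p_j$ and $-2\rho\nu\ddot p_j$, which are equal. So $\xi$ is a solution, and $M\xi=\xi+\nu T\dot z$.

Its first variation is
\begin{align*}
\delta V={}&\sum_jw_j\big[1+(\nu-\gamma)\dot p_j^2\big]
+\ep\sum_{j,k}w_ja_{jk}\\
&\times\int_{t-\tau_{jk}}^t\!\big[\nu\dot p_k^2+\dot p_k\dot\chi_k+\nu(s+b_k)\dot p_k\ddot p_k\big]ds .
\end{align*}
In the last term write $s+b_k=t+(s-t+b_k)$. The total coefficient of $t$ is $\nu\dot V$ evaluated on $\Gamma$, which is zero. What remains of that term is periodic in $t$ with zero mean. Averaging over $t$, and using $\nu-\gamma=-\rho\nu$, we obtain
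\begin{equation}
\delta V=1+\rho\nu\av{\dot p^2}+\rho(1-\mu)=\frac{\Lambda}{1+\rho}>0 .
\label{eq:dV}
\end{equation}
Since $\delta V$ vanishes on the range of $M-1$, the Jordan chain $\dot z,\xi$ cannot be extended. Together with (F), this shows that the multiplier 1 has algebraic multiplicity exactly two.

We turn to the nonlinear dynamics, and first note that, for any $\ep$, a solution which stays sufficiently near $\Gamma$ converges to $\Gamma$. Indeed, on its limit set each $q_j$ is an uncoupled solution close to $p$ that has $\tau_0$ as a period. Because $T'\ne0$ its energy is $E$, and Eq.~(\ref{eq:match}) fixes the relative phases.

Rescaling the velocities in a state on $\Gamma$ changes $V$ at first order. Slightly reduced velocities give $V<V_\Gamma$, so the solution cannot converge to $\Gamma$ and must leave a fixed neighborhood of it. This proves the instability. Slightly increased velocities give states that satisfy Eq.~(\ref{eq:basin}).

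Now assume (a), (b) or (c). Choose a hyperplane transverse to $\Gamma$, and a multiple $T_*$ of $T$ exceeding $3\tau_{\max}$. The return map with return time close to $T_*$ is twice continuously differentiable \cite{hale}. Its linearization is the map induced by $M^{T_*/T}$ on the quotient by $\dot z$. It has the simple eigenvalue 1, with eigenvector $\xi$ modulo $\dot z$, and the rest of its spectrum lies strictly inside the unit circle.

The invariant functional $\delta V$ vanishes on the stable subspace, but not on $\xi$. We may therefore use as local coordinates $u=V-V_\Gamma$ and the stable component $v$. In a suitable equivalent norm the return map obeys
\begin{gather}
u'=u-\mathcal D(u,v),\qquad \|v'\|\le\alpha\|v\|+C_1u^2,\nonumber\\
0\le\mathcal D\le C_1(u^2+\|v\|^2),
\label{eq:map}
\end{gather}
with $\alpha<1$. Here $\mathcal D$ is the loss of $V$ during one return. To second order it is obtained by evaluating Eq.~(\ref{eq:diss}) on the linearized solution. Equations (\ref{eq:mis}) and (\ref{eq:dV}) then give
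\begin{equation}
\frac{\mathcal D}{u^2}\to\beta T_*,\qquad
\beta=\frac{\ep\,\Theta\,\gamma^2\av{\ddot p^2}}{2\Lambda^2},
\label{eq:beta}
\end{equation}
as $u\to0$ and $\|v\|/u\to0$.

Consider the region $0<u<\delta$, $\|v\|^2<\delta u$. In it Eq.~(\ref{eq:map}) implies
\[
(1-2C_1\delta)u\le u'\le u,\qquad\|v'\|\le(\alpha+C_1\delta)\sqrt{\delta u}.
\]
For small $\delta$ the region is therefore mapped into itself. Solutions starting in it stay near $\Gamma$ and so converge to $\Gamma$, which means that the iterates satisfy $u_i\to0$. The ratio $r_i=\|v_i\|/u_i$ obeys
\[
r_{i+1}\le\frac{\alpha r_i+C_1u_i}{1-2C_1\delta},
\]
and hence $r_i\to0$. By Eq.~(\ref{eq:beta}), $1/u_{i+1}-1/u_i\to\beta T_*$. The return times tend to $T_*$ and $V$ is monotone between returns, so $t\,[V(t)-V_\Gamma]\to1/\beta$. This is Eq.~(\ref{eq:law}).

Finally, a state at a small distance $\varrho$ from $\Gamma$ reaches the hyperplane in a bounded time, with $\|v\|=O(\varrho)$ and a loss of $V$ that is $O(\varrho^2)$. If Eq.~(\ref{eq:basin}) holds with $C$ large enough, it arrives in the invariant region. This completes the proof of Result 2.

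\section{Coupled H\'enon-Heiles systems}

The chaotic example of Ref.~\cite{spr} is a pair of H\'enon-Heiles systems \cite{hh} coupled through one velocity,
\begin{align}
\ddot x_j+x_j+2x_jy_j&=\ep[\dot x_k(t-\tau)-\dot x_j(t)],\nonumber\\
\ddot y_j+y_j+x_j^2-y_j^2&=0 ,
\label{eq:hh}
\end{align}
where $k\neq j$. (We read the delayed argument, printed there as $\tau-t$, as $t-\tau$.) The potential is $U=(x^2+y^2)/2+x^2y-y^3/3$, and its well is a triangle inscribed in the unit circle. Call a solution {\it confined} if both units stay in a compact subset of the open triangle. By Eq.~(\ref{eq:diss}) this is so whenever they start in the triangle with $V<1/12$. The same equation shows that the origin is Lyapunov stable.

The future depends only on $X$, consisting of the present $x_j$ and the histories of the $\dot x_j$, and on $Y=(y_1,\dot y_1,y_2,\dot y_2)\in\mathbb R^4$. In this section we take $(X,Y)$ as the state.

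{\bf Result 4.} {\it Let $\ep>0$ and $\tau>0$.}

(i) {\it The origin is not asymptotically stable. If $\tau$ is not a multiple of $\pi$, the states that converge to it form a submanifold of codimension four, and are in particular nowhere dense.}

(ii) {\it If $\tau\le\pi/\sqrt3$, every confined solution has $x_j,\dot x_j\to0$. Its energy $E_1+E_2$ tends to a limit, which is positive unless the solution starts on that submanifold.}

(iii) {\it For every $\tau>\pi$ there is a confined periodic solution in which the $x_j$ oscillate.}

\subsection{Survival of the uncoupled mode}

The subspace $X=0$ is invariant, and on it the $y_j$ oscillate without damping. This proves the first statement in (i).

Now let $\tau$ not be a multiple of $\pi$. The linear part of the $x$ equations is the harmonic pair. By Result 1 all its characteristic roots have negative real part, so its solutions are bounded by a multiple of $e^{-2ct}$ for some $c>0$ \cite{hale}. For states near the origin the $y_j$ stay small for all time, and Gronwall's inequality gives $\|X(t)\|\le C_2e^{-ct}\|X(0)\|$.

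The energy $e_j=(\dot y_j^2+y_j^2)/2-y_j^3/3$ of the uncoupled mode obeys $\dot e_j=-x_j^2\dot y_j$, and $|\dot y_j|\le\sqrt{2e_j}$. It therefore has a limit, and
\begin{equation}
\Big|\sqrt{e_j(\infty)}-\sqrt{e_j(t)}\Big|\le C_3e^{-2ct}\|X(0)\|^2 .
\label{eq:amp}
\end{equation}
The amplitude of $y_j$ thus changes only at second order in the $x$ data.

By Eq.~(\ref{eq:amp}), a small solution that dies has a small norm $\sup_{t\ge0}e^{ct}(\|X\|+|Y|)$, and satisfies
\[
y_j(t)=\int_t^\infty\sin(s-t)\,[y_j^2(s)-x_j^2(s)]\,ds .
\]
Together with the variation of constants formula for $X$, this is a fixed point equation in that norm, with a quadratic nonlinearity. By the implicit function theorem it has a unique small solution for each small $X(0)$, depending smoothly on $X(0)$. Near the origin the dying states are therefore exactly those on a smooth graph $Y=G(X)$.

To extend this to all states, we show that the derivative of the time--$\tau$ map $\Phi$ has dense range. The variational equations are
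\begin{align*}
\ddot\xi_j+(1+2y_j)\xi_j+2x_j\eta_j&=\ep[\dot\xi_k(t-\tau)-\dot\xi_j],\\
\ddot\eta_j+(1-2y_j)\eta_j+2x_j\xi_j&=0 .
\end{align*}
Prescribe a final state whose histories $\dot\xi_j$ on $[0,\tau]$ are continuously differentiable; such states are dense. This determines $\xi_j$ on $[0,\tau]$. The second equation, solved backwards, determines $\eta_j$, and the first then determines a continuous $\dot\xi_k$ on $[-\tau,0]$. This history may fail to match $\dot\xi_k(0)$, but it can be approximated in $L^1$ by continuous histories that do. The final state depends continuously on the history in $L^1$, so the range is dense.

Any dying state is carried by some iterate $\Phi^i$ into the neighborhood where the graph description holds. Near that state, the dying states are the zeros of $F\circ\Phi^i$, where $F=Y-G(X)$. The derivative of $F$ maps onto $\mathbb R^4$ and that of $\Phi^i$ has dense range, so the derivative of $F\circ\Phi^i$ maps onto $\mathbb R^4$. Its zero set is a submanifold of codimension four, which proves (i).

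\subsection{Dependence on the delay}

On the limit set of a confined solution, Eq.~(\ref{eq:match}) and boundedness make each $x_j$ periodic with period $2\tau$. Each unit solves the uncoupled equations, so
\[
x_j(t)\,[y_j(t+2\tau)-y_j(t)]=0 .
\]
These solutions are analytic in $t$. Either $x_j\equiv0$, or the whole orbit of the unit has period $2\tau$.

The Hessian of $U$ has the eigenvalues $1\pm2\sqrt{x^2+y^2}$, which are less than 3 in the open triangle. By Eq.~(\ref{eq:wirt}), there is no nonconstant orbit of period $2\tau$ there if $\tau\le\pi/\sqrt3$. The only fixed point in the open triangle is the origin, so $x_j\equiv0$ in either case. The integrals in Eq.~(\ref{eq:V}) then tend to zero, and $E_1+E_2\to2V(\infty)$. This limit vanishes only if the solution tends to the origin, which proves (ii).

On the line $(x,y)=(\sqrt3s/2,-s/2)$ the uncoupled system reduces to $\ddot s+s-s^2=0$. The period varies continuously with the energy, tending to $2\pi$ at the bottom of the well and to infinity at the escape energy. For $\tau>\pi$ some orbit on this line has period $2\tau$, and Eq.~(\ref{eq:orbit}) gives (iii).

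Since $\pi/\sqrt3>1.81$, statement (ii) covers the delays $1.4$ and $1.8$ at which decaying time series of $x_1$ and $x_2$ are shown in Ref.~\cite{spr}, and it accounts for that decay. The full system does not come to rest for generic data, however, and a negative largest Lyapunov exponent cannot apply to it, since its linearization at the origin has the eigenvalues $\pm i$. Complete AD is recovered by coupling the $\dot y_j$ as well. The argument of Section II then shows that every confined solution dies if $0<\tau\le\pi/\sqrt3$, or on any network with two incommensurate loop delays.

\section{Summary and Discussion}

Whether delayed velocity coupling stops a Hamiltonian network is decided by comparing the loop delays with the periods of a single unit. For harmonic oscillators this excludes only isolated delays. For anharmonic ones the resonance condition selects energies instead, and a Duffing pair fails to reach global AD at every delay and every coupling strength. A second, incommensurate loop delay removes all resonances at once.

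The surviving orbits behave like cycles at a saddle--node bifurcation, although no parameter has been tuned. The functional $V$ can only decrease, so states below the level of an orbit are lost to it, while under the conditions of Result 2 states above it in the sense of Eq.~(\ref{eq:basin}) are captured. The orbits are thus unstable but have basins with nonempty interior, a situation familiar from Milnor's notion of an attractor \cite{milnor}. The $1/t$ law of Eq.~(\ref{eq:law}) distinguishes this approach from the exponential transients of linearly stable AD. The H\'enon-Heiles example shows a second way in which motion survives, namely in a mode that decouples once the coupled coordinate is at rest.

Some questions remain open. We have assumed identical, undamped units, and mismatch or friction can destroy a saddle--node cycle. The constant 14 is sufficient but has not been optimized, and we have not estimated the global size of the basins. For the H\'enon-Heiles pair we have not decided whether the $x_j$ always die when $\pi/\sqrt3<\tau\le\pi$, nor described the set of dying states when $\tau$ is a multiple of $\pi$.

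\end{document}
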